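# Smooth Frobenius nonclassical curves and hypersurfaces are generalized Hermitian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the smooth Frobenius nonclassical plane curves over every finite field, and the smooth Frobenius nonclassical hypersurfaces of every dimension in odd characteristic. For odd $q$, apart from hyperplanes and one symplectic family, each is the unique reduced component of a form of degree $(q-1)/(Q-1)$ with values in a subfield $\mathbb F_Q\subset\mathbb F_q$. The construction of such curves from minimal value set polynomials, with the variables no longer separated, therefore produces all the smooth ones. We also prove a conjecture of Asgarli, Duan and Lai.

## 1. Introduction

Let $q$ be a power of a prime $p$, let $N\ge2$, and put
$$v=\sum_{i=0}^N x_i^q\,\partial/\partial x_i .$$
A hypersurface $X=\{F=0\}\subset\mathbb P^N$ over $\mathbb F_q$ is *Frobenius nonclassical* if $F$ divides $v(F)$. For smooth $X$, this says that Frobenius maps each point into its tangent hyperplane.

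Stöhr and Voloch [SV] proved that a smooth plane curve of degree $d\geq 2$ has at most $d(d+q-1)/2$ rational points unless it is Frobenius nonclassical. The Hermitian curve is the basic exception. Characterizing the exceptions is a long-standing problem, recently recorded as open in [BR1, §3].

### Previous results

* **Smooth plane curves.** Hefez and Voloch [HV] showed that a smooth Frobenius nonclassical plane curve of degree $d\ge2$ has exactly $d(q-d+2)$ rational points, and that $d\ge\sqrt q+1$. For odd $p$, their work and that of Pardini [Pa] and Hefez [He] give $F=\sum x_iP_i^Q$ and $d\le(q-1)/(Q-1)$. Here $Q$ is the generic order of contact with tangent lines, a power of $p$.

* **Separated variables.** Garcia and Voloch [GV] treated Fermat curves, and Garcia [Ga] studied $y^n=f(x)$. Borges [Bo] related the curves $g(y)=f(x)$ to minimal value set polynomials. Borges and Conceição [BC1, BC2] used such polynomials with values in a subfield to generalize the Hermitian curve. Borges and Reis [BR2] recently classified all minimal value set polynomials, which settles the case of separated variables.

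* **Higher dimension.** Asgarli, Duan and Lai [ADL] proved $\sqrt q+1\le d\le q+2$ for smooth nonlinear hypersurfaces and classified the degrees $q+1$ and $q+2$. They asked whether $d\equiv1\pmod p$, as for curves, and proved it for separated variables. They conjectured that degree $\sqrt q+1$ forces $X$ to be Hermitian, and proved it for curves and smooth surfaces.

### New results

Let $q=Q^n$ with $n\ge2$. A *$Q$-Hermitian form* is a polynomial
$$f=\sum c_{i_0\dots i_{n-1}}\,x_{i_0}x_{i_1}^Q\cdots x_{i_{n-1}}^{Q^{n-1}},\qquad c_{i_{n-1}i_0\dots i_{n-2}}=c_{i_0\dots i_{n-1}}^Q. \tag{1}$$
For $n=2$ these are the usual Hermitian forms. In general they are exactly the forms of degree $(q-1)/(Q-1)$ that map $\mathbb F_q^{N+1}$ into $\mathbb F_Q$ (Lemma 2). They are the multivariable version of the minimal value set polynomials used in [BC2].

**Theorem A.** *Let $X=\{F=0\}\subset\mathbb P^N$ be a smooth hypersurface of degree $d\ge2$ over $\mathbb F_q$. If $p=2$, assume that every tangent line has contact at least $3$ with $X$ at the point of tangency. Then $X$ is Frobenius nonclassical if and only if one of the following holds.*

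1. *$F=\sum a_{ij}x_ix_j^q$ with $(a_{ij})$ alternating. Smoothness then forces $N$ to be odd.*
2. *$q=Q^n$ with $n\ge2$, and $FG^Q$ is a $Q$-Hermitian form for some nonzero form $G$ over $\mathbb F_q$.*

*In case 2, one can take $Q$ to be the largest power of $p$ such that every $\partial F/\partial x_i$ is a $Q$-th power.*

For plane curves this $Q$ is the generic order of contact, which is therefore always the order of a subfield of $\mathbb F_q$. The factor $G$ cannot be omitted (see §7).

**Corollary B.** *In case 2, with this choice of $Q$,*
$$d\equiv1\pmod Q,\qquad \frac q{Q+1}+1<d\le\frac{q-1}{Q-1}.$$
*If $n\le3$, then $G$ is constant. If $n=4$, then $d=Q^3+Q^2+Q+1$ or $d=Q^3+1$, and both occur. If $d\le q^{2/3}$, then $X$ is an ordinary Hermitian hypersurface.*

In particular, $d\equiv1\pmod p$ always holds for odd $p$, which answers the question in [ADL].

In characteristic $2$ the hypothesis on tangent lines is needed, as the curves of degree $q+2$ in [ADL] show. The next result completes the description for plane curves.

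**Theorem C.** *Let $p=2$ and $D=x_0x_1x_2(x_0^{q-1}+x_1^{q-1}+x_2^{q-1})$. A smooth plane curve $F=0$ over $\mathbb F_q$ is Frobenius nonclassical if and only if $F$ divides $D+B^2$ for some form $B$ of degree $(q+2)/2$ over $\mathbb F_q$.*

Finally, we prove [ADL, Conjecture 1.8] in all characteristics.

**Theorem D.** *A reduced Frobenius nonclassical hypersurface of degree $\sqrt q+1$ that is smooth at all its $\mathbb F_q$-points is Hermitian.*

We do not determine the exact set of degrees when $n\ge5$. For $p=2$ and $N\ge3$, we do not remove the hypothesis on tangent lines from Theorem A.

### Method

Write $v(F)=KF$. The cofactor $K$ takes at most two values at rational points. We use this to prove that the Hessian matrix of $F$ vanishes (§3), and then that $K$ is a $(Q-1)$-th power (§§4–6).

The second step extracts $Q$-th roots repeatedly, as does the one-variable argument of [BR2]. That argument needs at least three values, since two-valued polynomials in one variable are essentially arbitrary. Here the rigidity comes instead from having several variables, through Lemma 8.

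## 2. Notation and forms with values in a subfield

Put $k=\overline{\mathbb F}_q$, $R=k[x_0,\dots,x_N]$ and $\mathcal K=\operatorname{Frac}R$. We write $x^s=(x_0^s,\dots,x_N^s)$ for an integer $s$, and $x^a$ for the monomial with exponent vector $a$, of degree $|a|$. A dot denotes the standard bilinear product. *Rational* points and subspaces are those defined over $\mathbb F_q$.

A polynomial with all exponents less than $q$ is determined by its values on $\mathbb F_q^{N+1}$. We also use the following observation.

> **(P)** Let $A$ and $B$ be vectors of forms, proportional along an integral projective variety $C$ of positive dimension. If $B$ vanishes nowhere on $C$ and $\deg A<\deg B$, then $A$ vanishes on $C$.

Indeed, $A=\rho B$ on $C$, where $\rho$ is a section of a negative line bundle.

The next lemma is the usual digit-rotation argument; compare [BC1] for one variable.

**Lemma 1.** *Let $s\mid q$, and let $f\in R$ be a form of degree $\delta<q$ with $f^{q/s}=f$ on $\mathbb F_q^{N+1}$. Then each monomial $x^a$ of $f$ satisfies*
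$$\sum_l(a_l\bmod s)=\delta\,\frac{s-1}{q-1}.$$

*Proof.* Write $a=a'+sa''$ with $0\le a'_l<s$, and put $a^*=(q/s)a'+a''$. The map $a\mapsto a^*$ permutes the exponent vectors with entries less than $q$, and $(x^a)^{q/s}=x^{a^*}$ as functions. Hence $x^{a^*}$ also occurs in $f$. Thus $(s-1)\delta=s|a^*|-|a|=(q-1)|a'|$. ∎

**Lemma 2.** *Let $q=Q^n$. A form $f\in R$ of degree $(q-1)/(Q-1)$ maps $\mathbb F_q^{N+1}$ into $\mathbb F_Q$ if and only if it is $Q$-Hermitian. In that case $v(f)=f^Q$.*

*Proof.* Suppose $f$ is $\mathbb F_Q$-valued. Lemma 1 with $s=Q,\dots,Q^n$ shows that, in each monomial, the base-$Q$ digits of the exponents sum to $1$ in each of the $n$ positions. So the monomials are those in (1). For a combination of these monomials, the condition on the coefficients in (1) says exactly that $f^Q=f$ on $\mathbb F_q^{N+1}$. The identity $v(f)=f^Q$ follows directly from (1). ∎

This proves the "if" part of Theorem A. In case 1, $v(F)=0$. In case 2, $G^Qv(F)=F^QG^{Q^2}$, so $F\mid v(F)$.

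**In §§3–7, $X$ is Frobenius nonclassical and satisfies the hypotheses of Theorem A.** We write $v(F)=KF$, where $K$ is zero or a form of degree $q-1$. Note that $v$ commutes with each $\partial_j=\partial/\partial x_j$.

## 3. The Hessian vanishes

The degree statements in the following lemma are known [ADL]. We include short proofs.

**Lemma 3.** *For nonzero $a\in\mathbb F_q^{N+1}$, we have $K(a)=d$ if $F(a)\ne0$, and $K(a)=d-1$ if $F(a)=0$. Moreover $d\equiv0$ or $1\pmod p$, and $d\le q+1$ if $p$ is odd.*

*Proof.* At $a$, the operator $v$ agrees with the Euler operator, so $K(a)F(a)=d\cdot F(a)$. If $F(a)=0$, evaluate $v(\partial_jF)=K\partial_jF+F\partial_jK$ at $a$. Smoothness then gives $K(a)=d-1$.

The polynomial $(K-d)(K-d+1)$ has degree less than $(N+1)(q-1)$, so its sum over $\mathbb F_q^{N+1}$ is zero. Only the origin contributes, so $p\mid d(d-1)$.

Choose coordinates over $k$ with $x_0=0$ transversal to $X$, and write $v=\sum y_i\partial_i$ in them. Then $F,\partial_1F,\dots,\partial_NF$ is a regular sequence, and
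$$\sum_{i\ge1}(x_0y_i-y_0x_i)\,\partial_iF=(x_0K-d\,y_0)F.$$
The forms $x_0y_i-y_0x_i$ therefore lie in the ideal of this sequence. They have degree $q+1$ and are not all zero, so $d\le q+2$. For odd $p$, the congruence excludes $d=q+2$. ∎

Call a vector $S$ of $N+1$ forms of a common degree *special* if
$$\deg S\le d-2,\qquad x\cdot S=0,\qquad F\mid x^q\cdot S .$$

**Lemma 4.** *If $d\le q+1$, there is a special vector $\omega$, possibly zero, such that every special vector is a polynomial multiple of $\omega$.*

*Proof.* Put $e=N-1$ and $\mathbb P=\mathbb P^N$, and write $H^i_*$ for the sum of cohomology over all twists. We use the exact sequences
$$0\to\Omega^j_{\mathbb P}(t-d)\to\Omega^j_{\mathbb P}(t)\to\Omega^j_{\mathbb P}(t)|_X\to0,$$
$$0\to\Omega_X^{j-1}(t-d)\to\Omega^j_{\mathbb P}(t)|_X\to\Omega^j_X(t)\to0 .$$
By Bott's formula, $H^i(\Omega_{\mathbb P}^j(t))=0$ for $0<i<N$ unless $i=j$ and $t=0$. Also $H^0(\Omega_{\mathbb P}^j(t))=0$ for $j\ge1$ and $t\le j$. We deduce two facts.

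**(V1)** *If $i+j<e$, then $H^i(\Omega^j_X(t))=0$ for $t<0$. If also $i<j$, this holds for $t\le1$.*

In both cases $H^i(\Omega^j_{\mathbb P}(t)|_X)=0$. So the group embeds in $H^{i+1}(\Omega_X^{j-1}(t-d))$, where $t-d<0$. Induct on $j$.

**(V2)** *If $i<j$, then $H^i_*(\Omega_X^j)$ is zero for $i+j>e$, and is a cyclic $R$-module for $i+j=e$.*

For $0<i<j\le e$ we have $H^i_*(\Omega_{\mathbb P}^{j+1}|_X)=0$, so $H^i_*(\Omega^j_X)$ is a quotient of $H_*^{i-1}(\Omega_X^{j+1})$. By iteration it is a quotient of $H^0_*(\Omega_X^{i+j})$. This module is zero for $i+j>e$ and is a shift of $R/(F)$ for $i+j=e$.

Now $v$ defines a section of $T_X(q-1)$ that vanishes only on the finite set $X(\mathbb F_q)$. Let $\mathcal N_j\subset\Omega_X^j$ be the kernel of contraction with $v$. The Koszul complex of this section gives $\mathcal N_e=0$ and exact sequences
$$0\to\mathcal N_{j+1}\to\Omega_X^{j+1}\to\mathcal N_j(q-1)\to0\qquad(j\ge1).$$
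Put $t_i=t-i(q-1)$, and define graded $R$-modules by $(M_i)_t=H^i(\mathcal N_{i+1}(t_i))$. We obtain exact sequences
$$H^i(\Omega_X^{i+2}(t_{i+1}))\to(M_i)_t\to(M_{i+1})_t\to H^{i+1}(\Omega_X^{i+2}(t_{i+1})).$$
By (V2) and descending induction, $M_i=0$ when $2i+2>e$. If $2i+2=e$, it follows that $M_i$ is cyclic.

For $t\le q$ we have $t_{i+1}\le1$. By (V1), the middle map is then injective when $2i+2<e$, and bijective when $2i+3<e$. So if $e$ is odd, $M_0$ vanishes in degrees at most $q$. If $e$ is even, the $R$-linear map $M_0\to M_{e/2-1}$ is bijective in those degrees. In both cases, all elements of $M_0$ of degree at most $q$ are multiples of one element.

A special vector $S$ defines a twisted form $\sum S_i\,dx_i\in(M_0)_t$, where $t=\deg S+1\le d-1\le q$. For $t<d$, the restriction $H^0(\Omega^1_{\mathbb P}(t))\to H^0(\Omega^1_X(t))$ is injective, and it is surjective when $e\ge2$. The lemma follows. ∎

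**Proposition 5.** *$F=\sum x_iP_i^Q$ for some forms $P_i$ and some power $Q\ge3$ of $p$.*

*Proof for $p=2$.* Let $F_2(x,y)$ be the part of $F(x+y)$ quadratic in $y$. By hypothesis, for $x\in X$ it vanishes on the hyperplane $y\cdot\nabla F=0$. So on $X$ it equals $(y\cdot\nabla F)(y\cdot u)$, with $u\in H^0(\mathcal O_X(-1))^{N+1}=0$. Hence $F_2=0$ identically.

Thus in each monomial of $F$, all exponents are $0$ or $1$ modulo $4$, and at most one is odd. Since $F$ is homogeneous and not a square, we can take $Q=4$.

*Proof for odd $p$.* Let $\sigma=1$ if $d\equiv1\pmod p$, and $\sigma=-1$ if $p\mid d$. By Lemma 3, $K^2=\sigma K$ on $\mathbb F_q^{N+1}$.

Write $K^2=x^q\cdot M+L$, where $\deg M=q-2$ and $L$ is a form of degree $2q-2$ with all exponents less than $q$. Then $x\cdot M+L=\sigma K$ as functions, hence as polynomials. Comparing degrees gives
$$x^q\cdot M=K^2,\qquad x\cdot M=\sigma K .$$
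Differentiating both identities and evaluating at $a\in\mathbb F_q^{N+1}$ gives $M(a)=(\sigma-2K(a))\nabla K(a)$. By Lemma 3, the vector $U=\nabla K+M$ therefore satisfies
$$U(a)=0\ \text{ if }F(a)\ne0,\qquad U(a)=2\nabla K(a)\ \text{ if }F(a)=0. \tag{2}$$

Each $FU_j$ thus lies in the ideal of $\mathbb P^N(\mathbb F_q)$, which is generated by the forms $x_i^qx_l-x_ix_l^q$. So $FU_j=x^q\cdot S_j$, with $S_j$ special of degree $d-2$. By Lemma 4, $S_j=c_j\omega$. Writing $c=(c_0,\dots,c_N)$, we get
$$FU=(x^q\cdot\omega)\,c. \tag{3}$$

*Step 1: $p\nmid d$.* Suppose $p\mid d$. Then $d\le q$ and $x\cdot U=-2K$. By (3),
$$x^q\cdot\big((x\cdot c)\,\omega\big)=-2KF=x^q\cdot(-2\nabla F).$$
The two vectors in parentheses have degree $d-1<q$, so they are equal. Then the nonconstant form $x\cdot c$ divides $\nabla F$, contradicting smoothness.

*Step 2: the Hessian matrix $B=(\partial_i\partial_jF)$ is zero.* Suppose $B\ne0$. Since $d\equiv1\pmod p$,
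$$Bx=0,\qquad Bx^q=\nabla(KF).$$
The entries of $B$ have degree less than $q$, so $Bx^q\neq0$ and $K\ne0$. By (3),
$$(x^q)^{T}Bx^q=v(KF)=F\,(v(K)+K^2)=F\,x^q\cdot U=(x^q\cdot c)(x^q\cdot\omega).$$
As $d-2<q$, we may compare coefficients of $x_i^qx_j^q$ to obtain
$$2B=c\,\omega^T+\omega\,c^T. \tag{4}$$
In particular $c$ and $\omega$ are nonzero. By (P), $\omega$ and $\nabla F$ are linearly independent at a general point of $X$.

Applying (4) to $x$ gives $x\cdot c=0$. Applying it to $x^q$ gives
$$2K\nabla F\equiv(x^q\cdot c)\,\omega\pmod F,$$
so $F\mid x^q\cdot c$ by independence. Hence $c$ is special, and is a multiple of $\omega$. By (4), $\nabla(KF)$ is then proportional to $\omega$.

Write $KF=F^jK'$ with $j\ge1$ and $F\nmid K'$. Then $jK'\nabla F+F\nabla K'$ is proportional to $\omega$. Reducing modulo $F$ and using independence shows that $p\mid j$. Thus $F^2\mid K$, and $\nabla K$ vanishes on $X$.

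By (2), $U$ now vanishes on $\mathbb F_q^{N+1}$, so $U=0$. By (3), $x^q\cdot\omega=0$. This is impossible for a nonzero $\omega$ of degree less than $q$.

Hence $B=0$, and each $\partial_iF$ is a $p$-th power. Euler's formula gives the result with $Q=p$. ∎

## 4. The polar map

Choose $Q$ maximal in Proposition 5, and put $P=(P_0,\dots,P_N)$ and $m=\deg P\geq1$. Then $d=Qm+1$ and $\partial_iF=P_i^Q$. The $P_i$ have no common zero, and by maximality some $\partial_lP_i$ is nonzero.

Suppose $K=0$. Then $x^q\cdot\nabla F=0$, and both $x^q$ and $\nabla F$ are regular sequences. Each therefore lies in the ideal of the other. So $d-1=q$ and $\nabla F=Ax^q$ for a constant alternating matrix $A$. This is case 1 of Theorem A.

From now on, $K\ne0$. If $Q\ge q$, then $KF=\sum x_i^qP_i^Q$ is a $q$-th power. It is then divisible by $F^q$, which is impossible by degrees. So $r=q/Q>1$.

Put $\Phi=x^r\cdot P$. Since $\Phi^Q=KF$, there is a nonzero form $H$ with
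$$\Phi=FH,\qquad K=F^{Q-1}H^Q,\qquad r=(Q-1)m+\deg H+1>2m. \tag{5}$$

**Lemma 6.** *Let $Y$ be an irreducible factor of $\Phi$, and let $S$ be a vector of forms of degree $t<m$. If $Y\mid x^r\cdot S$, then $Y$ divides every $S_i$.*

*Proof.* For $u\in k^{N+1}$, let $u^\perp$ be the linear subspace $\{y:y^r\cdot u=0\}$. Call a plane $\Pi$ *bad* if $\Pi\subset P(z)^\perp$ for some $z\in\Pi$. Such a $z$ satisfies $\Phi(z)=0$. There are no bad planes if $N=2$. Otherwise they form a family of dimension at most $(N-1)+2(N-3)$, which is less than the dimension $3(N-2)$ of the Grassmannian.

Suppose that $S$ does not vanish on $\{Y=0\}$. The pairs $(z,\Pi)$ with $z\in\Pi$ and $Y(z)=0$ form an irreducible variety mapping onto the Grassmannian. The condition $\Pi\not\subset S(z)^\perp$ defines a nonempty open subset of it. So we can choose a pair satisfying this condition with $\Pi$ not bad.

Take a basis $b_0,b_1,b_2$ of $\Pi$, with coordinates $y_0,y_1,y_2$. On $\Pi$, put $P'_j=b_j^r\cdot P$ and $S'_j=b_j^r\cdot S$. Then $P'$ vanishes nowhere and $S'(z)\ne0$.

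Let $C\subset\Pi\cap\{Y=0\}$ be an integral curve through $z$. On $C$, both $P'$ and $S'$ are orthogonal to $y^r$. Their cross product is therefore proportional to $y^r$. It has degree $m+t<r$, so it vanishes on $C$ by (P). Thus $S'$ is proportional to $P'$ on $C$, and (P) gives $S'|_C=0$. This is a contradiction. ∎

For $g\in\mathcal K$, put $J(g)=(g,\partial_0g,\dots,\partial_Ng)$. The *jet rank* of a finite-dimensional $k$-subspace $W\subset\mathcal K$ is the dimension of the $\mathcal K$-span of $J(W)$.

**Proposition 7.** *The span of the functions $g_i=P_i/H$ has jet rank at least $3$.*

*Proof.* First, $F\nmid H$. Otherwise $F$ divides $\partial_l\Phi=x^r\cdot\partial_lP$ for all $l$. By Lemma 6 it divides every $\partial_lP_i$, forcing them all to vanish.

We may therefore reduce the vectors $J(g_i)$ modulo $F$. Since $F=\sum x_i^rg_i$, their span over the fraction field of $R/(F)$ contains $(0,\nabla F)$. It also contains a vector with nonzero first entry.

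Suppose the jet rank is at most $2$. Then every vector in this span with first entry zero is a multiple of $(0,\nabla F)$. Applying this to $g_jJ(g_i)-g_iJ(g_j)$ shows that $P_j\nabla P_i-P_i\nabla P_j$ is proportional to $\nabla F$ on $X$. Its degree is $2m-1<d-1$, so by (P) it vanishes on $X$, and hence identically.

Thus $P_i\mid P_j\,\partial_lP_i$ for all $i,j,l$. The $P_j$ have no common factor, so $P_i\mid\partial_lP_i$. Again all $\partial_lP_i$ vanish, a contradiction. ∎

## 5. A linearization lemma

**Lemma 8.** *Let $E$ be an infinite field of characteristic $p$, let $Q\ge3$ be a power of $p$, and let*
$$\Lambda=E[t_0,\dots,t_N]/(t_0^Q,\dots,t_N^Q).$$
*Let $V\subset\Lambda$ be a subspace such that $\deg u^{Q-1}\le Q-1$ for all $u\in V$. Suppose $V$ contains a unit, and also two elements with zero constant terms and independent linear parts. Then every element of $V$ has degree at most $1$.*

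*Proof.* Fix $w\in V$ with constant term $1$, and let $V_0\subset V$ consist of the elements with constant term $0$. Suppose the conclusion fails. Let $e\ge1$ be the largest integer such that

* the nonlinear terms of $w$ have degree at least $e$, and
* the nonlinear terms of every $u\in V_0$ have degree at least $e+1$.

Here *nonlinear* means of degree at least $2$. Let $\beta$ be the degree $e$ part of $w$ if $e\ge2$, and put $\beta=0$ if $e=1$. For $u\in V_0$, let $\ell=\ell(u)$ be its linear part and $\gamma=\gamma(u)$ its degree $e+1$ part. We will show that $\beta$ and all the $\gamma(u)$ vanish, contradicting the maximality of $e$.

We have $\binom{Q-1}j\equiv(-1)^j\pmod p$. Expanding $(w+cu)^{Q-1}$ for $c\in E$ therefore shows that each $w^{Q-1-j}u^j$ has degree at most $Q-1$. Taking its part of degree $j+e$ gives
$$j\,\gamma\,\ell^{j-1}=(j+1)\,\beta\,\ell^j\qquad\text{for }0\le j\le Q-1,\quad j+e\ge Q, \tag{6}$$
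where the left side is zero for $j=0$.

Linear changes of variables preserve $\Lambda$. So for $\ell\ne0$, the annihilator of $\ell^j$ is $(\ell^{Q-j})$. In degrees less than $Q$, divisibility in $\Lambda$ is ordinary divisibility of polynomials. The $\ell(u)$ include infinitely many nonproportional linear forms, so a form of degree less than $Q$ divisible by all the nonzero $\ell(u)$ is zero.

*Case $e\ge Q$.* Taking $j=0$ and then $j=1$ in (6) gives $\beta=0$ and $\gamma=0$.

*Case $e=Q-1$.* Taking $j=1$ gives $\gamma=2\beta\ell$. Taking $j=2$ then gives $\beta\ell^2=0$. So every nonzero $\ell$ divides $\beta$. Hence $\beta=0$ and $\gamma=0$.

*Case $e\le Q-2$.* Taking $j=Q-1$ gives $\gamma\ell^{Q-2}=0$. So $\ell(u)$ divides $\gamma(u)$ as a polynomial whenever $\ell(u)\ne0$. In fact $\ell(u)^2$ does.

Let $u,u'\in V_0$ have independent linear parts $\ell,\ell'$ and degree $e+1$ parts $\gamma,\gamma'$. For every $c\in E$, the square $(\ell+c\ell')^2$ divides $\gamma+c\gamma'$. The polynomial $\ell'\gamma-\ell\gamma'$ is then divisible by every $\ell+c\ell'$, so it is zero. Hence $\gamma=\ell\varphi$ and $\gamma'=\ell'\varphi$ for some $\varphi$. Every $\ell+c\ell'$ divides $\varphi$, so $\varphi=0$.

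Thus $\gamma(u)=0$ whenever $\ell(u)\neq0$, and by linearity for all $u\in V_0$. If $e\ge2$, taking $j=Q-2$ gives $\beta\ell^{Q-2}=0$, so $\beta=0$ as well. ∎

The monomials $x^a$ with $0\le a_l<Q$ form a basis of $\mathcal K$ over its subfield $\mathcal K^Q$ of $Q$-th powers.

**Lemma 9.** *Let $W\subset\mathcal K$ have jet rank at least $3$. If $g^{Q-1}\in\sum_{|a|=Q-1}x^a\mathcal K^Q$ for all $g\in W$, then $W\subset\sum_lx_l\mathcal K^Q$.*

*Proof.* Take $E=\mathcal K$ and the Taylor homomorphism $\tau:\mathcal K\to\Lambda$, $g\mapsto g(x+t)$. If $g=\sum x^ag_a^Q$ in the above basis, then $\tau(g)=\sum(x+t)^ag_a^Q$. So $\deg\tau(g)=\max\{|a|:g_a\ne0\}$.

Hence $\deg u^{Q-1}\le Q-1$ for $u\in\tau(W)$. This is a polynomial condition on the coordinates of $u$, and $k$ is infinite. It therefore holds on the $\mathcal K$-span $V$ of $\tau(W)$. The jet rank assumption gives the remaining hypotheses of Lemma 8.

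So each $g\in W$ has the form $b^Q+\sum x_lb_l^Q$. The coefficient of the basis element $1$ in $g^{Q-1}$ is $b^{Q(Q-1)}$, and therefore $b=0$. ∎

## 6. Proof of Theorem A

Let $s$ be a power of $p$. Call a form of degree $s-1$ *carry-free* if each of its monomials $x^a$ satisfies
$$\sum_l(a_l\bmod s')=s'-1\qquad\text{for every }s'\mid s.$$
We allow the zero form. The definition immediately gives:

> **(C)** If $Q\mid s$, a carry-free form of degree $s-1$ equals $\sum_{|a|=Q-1}x^a\Psi_a^Q$, where each $\Psi_a$ is carry-free of degree $s/Q-1$.

By Lemma 3, $K$ takes only the values $0$ and $1$ on $\mathbb F_q^{N+1}$. By Lemma 1, it is carry-free.

Put $r_j=q/Q^j$. We construct functions $g_I\in\mathcal K$ indexed by words $I$ in the letters $0,\dots,N$, starting from $g_\emptyset=F$ and $g_i=P_i/H$. For $y_1,\dots,y_j\in k^{N+1}$, write
$$g(y_1,\dots,y_j)=\sum y_{1,i_1}\cdots y_{j,i_j}\,g_{i_1\dots i_j}.$$
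Let $\varepsilon_0,\dots,\varepsilon_N$ be the standard basis of $k^{N+1}$. At level $j\ge1$ we require that $Q^j\mid q$ and that the following hold.

* **(a)** $g_I=\sum_lx_l\,(Hg_{Il})^Q$ for every word $I$ of length $j-1$.
* **(b)** $g_I=\sum_ix_i^{r_j}\,g_{iI}$ for every word $I$ of length $j-1$.
* **(c)** $H^Qg(y_1,\dots,y_j)^{Q-1}$ is a carry-free form of degree $r_j-1$, for all $y_1,\dots,y_j$.
* **(d)** If $r_j>1$, then for some $y_1,\dots,y_{j-1}$ the space $\{g(y_1,\dots,y_{j-1},y):y\in k^{N+1}\}$ has jet rank at least $3$.

**Condition (c) follows from (a) and the previous level.** At level $0$, condition (c) says that $K$ is carry-free. Assume (c) at level $j-1$ and (a) at level $j$, with $Q^j\mid q$. Put $u_l=g(y_1,\dots,y_{j-1},\varepsilon_l)$. By (a),
$$H^Qg(y_1^Q,\dots,y_{j-1}^Q)^{Q-1}=\sum_{|a|=Q-1}x^a\Big(\tbinom{Q-1}{a}H^Qu^a\Big)^Q,$$
where $\binom{Q-1}a$ is the multinomial coefficient. By (C) and uniqueness of coefficients over $\mathcal K^Q$, each $\binom{Q-1}aH^Qu^a$ is carry-free of degree $r_j-1$. The function $H^Q(y_j\cdot u)^{Q-1}$ is a $k$-linear combination of these, which proves (c).

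**Level 1.** Conditions (a), (b) and (d) are Proposition 5, equation (5) and Proposition 7.

**From level $j$ to level $j+1$.** Suppose $r_j>1$. The space in (d) contains two functions $g,g'$ with nonconstant ratio. By (c), $(g/g')^{Q-1}$ is a quotient of two forms of degree $r_j-1$. Writing $g/g'$ in lowest terms shows that $r_j-1\ge Q-1$. Hence $Q^{j+1}\mid q$.

By (c) and (C), Lemma 9 applies to the space in (d). The tuples $(y_1,\dots,y_{j-1})$ satisfying (d) form a dense open set. By multilinearity, every $g_I$ with $I$ of length $j$ therefore lies in $\sum_l x_l\mathcal K^Q$. This defines the $g_{Il}$ so that (a) holds at level $j+1$, and (c) follows.

For $I$ of length $j-1$, substituting the new identities (a) into (b) gives
$$g_I=\sum_lx_l\Big(H\sum_ix_i^{r_{j+1}}g_{iIl}\Big)^Q .$$
Comparison with (a) at level $j$ gives $g_{Il}=\sum_ix_i^{r_{j+1}}g_{iIl}$. This is (b) at level $j+1$.

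Finally, suppose $r_{j+1}>1$, and take $y_1,\dots,y_{j-1}$ as in (d). The functions $x_i^{r_{j+1}}$ have zero derivatives, so the new identities (b) give
$$J\big(g(y_1,\dots,y_{j-1},\varepsilon_l)\big)=\sum_ix_i^{r_{j+1}}\,J\big(g(\varepsilon_i,y_1,\dots,y_{j-1},\varepsilon_l)\big).$$
These vectors, for $l=0,\dots,N$, form a matrix of rank at least $3$. On the right, replace the coefficients $x_i^{r_{j+1}}$ by indeterminates $z_i$. Some $3\times3$ minor is then a nonzero polynomial in $z$ over $\mathcal K$, so it is nonzero at some $z\in k^{N+1}$. The tuple $(z,y_1,\dots,y_{j-1})$ satisfies (d) at level $j+1$.

**Conclusion.** The construction continues until $r_n=1$. Thus $q=Q^n$, and $n\ge2$ because $r_1>1$.

By (a), some $g_I$ with $I$ of length $n$ is nonzero. By (c), $H\,(Hg_I)^{Q-1}$ is a nonzero constant. So $H$ is a $(Q-1)$-th power in $\mathcal K$, and hence $H=G^{Q-1}$ for a form $G\in R$. By (5),
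$$(FG^Q)^{Q-1}=K .$$
Since $K$ takes only the values $0$ and $1$, the form $FG^Q$ is $\mathbb F_Q$-valued on $\mathbb F_q^{N+1}$. It has degree $(q-1)/(Q-1)$, so it is $Q$-Hermitian by Lemma 2. In particular it is defined over $\mathbb F_q$, and therefore so is $G$. ∎

## 7. Proof of Corollary B

Let $\gamma=\deg G$. We have
$$d=Qm+1,\qquad m+\gamma=1+Q+\dots+Q^{n-2}.$$
These give the congruence and the upper bound.

Suppose $\gamma>0$. Let $Y$ be an irreducible factor of $G$ of multiplicity $\mu$, and put $\nu=(Q-1)\mu$. By (5), $Y^\nu\mid\Phi$ and $\nu<r$.

For any Hasse derivative $\mathcal D$ of order between $1$ and $\nu-1$, the factor $Y$ divides $\mathcal D\Phi=x^r\cdot\mathcal DP$. By Lemma 6, it divides $\mathcal DP$. Thus
$$P(z+t)\equiv P(z)\pmod{(t_0,\dots,t_N)^\nu}\qquad\text{whenever }Y(z)=0 .$$
Taking $t=\lambda z$ gives $(1+\lambda)^m\equiv1\pmod{\lambda^{Q-1}}$, so $Q\mid m$. Differentiating instead shows that $Y^{\nu-1}$ divides every $\partial_lP_i$. Hence so does $G^{Q-2}$, and
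$$(Q-2)\gamma\le m-1. \tag{7}$$

Inequality (7) also holds when $\gamma=0$. Since $Q-1\le2(Q-2)$, it gives
$$r=(Q-1)(m+\gamma)+1<(Q+1)m,$$
which is the lower bound on $d$.

Next, $G$ has no linear factor. Otherwise, after linear changes of $x$ and of $P$, we would have $x_0\mid x^r\cdot P$. Since $m<r$, this forces $x_0\mid P_i$ for all $i\ge1$. Then $P$ vanishes on the nonempty set $x_0=P_0=0$, a contradiction.

So if $\gamma>0$, then $m\ge Q$, $\gamma\equiv1\pmod Q$ and $\gamma\ge Q+1$. This is impossible for $n\le3$. For $n=4$, (7) gives $(Q-1)\gamma\le Q^2+Q$, so $\gamma<2Q+1$. Hence $\gamma=Q+1$ and $d=Q^3+1$.

If $n=3$, then $d=Q^2+Q+1>q^{2/3}$. If $n\ge4$, then $d>q/(Q+1)\ge q^{2/3}$, because $Q+1\le Q^{4/3}$. So $d\le q^{2/3}$ forces $n=2$, and $X$ is Hermitian.

The Fermat hypersurface realizes $d=(q-1)/(Q-1)$ for every $n$. For $n=4$, plane curves of degree $Q^3+1$ were found by Borges, Korchmáros and Speziali [BKS, Theorem 6.1]. The construction works for every $N$, as follows.

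Take $h=\sum x_i^{Q+1}$ and $c\ne-1$ with $c^{Q+1}=1$. Put
$$F=\sum x_i^{Q^3+1}+c^Qh^{Q^2-Q+1},\qquad P_i=x_i^{Q^2}+c\,h^{Q-1}x_i .$$
Then $\partial_iF=P_i^Q$ and $x^{Q^3}\cdot P=c\,h^{Q-1}F$. So $F$ is Frobenius nonclassical over $\mathbb F_{Q^4}$, with $G$ proportional to $h$.

A common zero of the $P_i$ could be scaled into $\mathbb F_{Q^2}^{N+1}$, where $h^{Q-1}\in\{0,1\}$. It would satisfy $1+c\,h^{Q-1}=0$, which is impossible. So the hypersurface is smooth. ∎

## 8. Proofs of Theorems C and D

**Proof of Theorem C.** The form $D$ appears in [ADL] for curves of degree $q+2$. The argument is in the spirit of Shimada's splitting curves for inseparable double planes [Sh].

We have $\nabla D=x\times x^q$. So $v(D)=0$, and $\nabla D$ has finitely many zeros in $\mathbb P^2$.

Suppose $D+B^2=FE$. Then $F\nmid E$, since otherwise $F$ would divide $\nabla D$. From $E\,v(F)+F\,v(E)=0$ we get $F\mid v(F)$.

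Conversely, suppose $X$ is Frobenius nonclassical. Then $x\times x^q$ is proportional to $\nabla F$ along $X$. Choose a coordinate $x_i$ that does not vanish identically on $X$. Since $q+2$ is even, $D/x_i^{q+2}$ has zero differential on $X$. It is therefore a square in $\mathbb F_q(X)$.

So $D|_X$ is the square of a rational section of $\mathcal O_X((q+2)/2)$. This section is regular because $X$ is smooth. As $X$ is a plane curve, it lifts to a form $B$ over $\mathbb F_q$, and $F\mid D+B^2$. ∎

**Proof of Theorem D.** Write $q=Q^2$. We use two known results.

1. A geometrically irreducible Frobenius nonclassical plane curve of degree at least $2$ has degree at least $Q+1$, with equality only for the Hermitian curve [BH, Corollary 3.2].
2. A Frobenius nonclassical hypersurface of degree prime to $p$ meets every rational line in a rational point. A reduced one of degree at most $q+1$ has a rational point [ADL, Corollaries 2.3 and 2.4].

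Frobenius nonclassicality passes to rational linear sections, and to factors over $\mathbb F_q$ of multiplicity one.

Call $a\in X(\mathbb F_q)$ *good* if its tangent hyperplane $T_a$ is not contained in $X$. Let $a$ be good, and let $\ell\not\subset X$ be a rational line through $a$. We claim that $\ell$ lies in a rational plane $\Pi$ such that $X\cap\Pi$ is a smooth Hermitian curve.

If $\ell\subset T_a$, take any rational plane $\Pi\supset\ell$ not contained in $T_a$. Otherwise, let $\Pi$ be spanned by $\ell$ and a rational point of $T_a\setminus X$, which exists because $Q+1\le q$. In both cases $X\cap\Pi$ is smooth at $a$ and does not contain its tangent line there. Its unique geometric component through $a$ is therefore nonlinear, defined over $\mathbb F_q$ and of multiplicity one. By result 1, this component is the whole section and is Hermitian. This proves the claim.

Suppose $X$ contains a rational hyperplane. It contains only one, since two would meet in a singular rational point. By result 2, the residual hypersurface has a rational point. This point is smooth on $X$, so it lies off the hyperplane and is good. The claim then gives a plane section of $X$ containing no line, a contradiction. Hence all rational points of $X$ are good.

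Now let $b,b'\in\mathbb F_q^{N+1}$ satisfy $F(b)F(b')\ne0$. By result 2, a rational line through the corresponding points meets $X$ in a rational point. By the claim, this line lies in a plane on which $F$ is a scalar multiple of a Hermitian form. So $F(b)/F(b')\in\mathbb F_Q$.

A nonzero scalar multiple of $F$ is therefore $\mathbb F_Q$-valued, and it is Hermitian by Lemma 2. ∎
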